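# Askey–Wilson, elliptic and bounded Pfaffian Littlewood identities for spin Hall–Littlewood functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer and Gangl proved two Littlewood identities for inhomogeneous spin Hall–Littlewood functions, one evaluating to a product and one to a Pfaffian. Chen–Ding and Gavrilova–Korotkikh then found a two-parameter product identity for the stable functions, with Al-Salam–Chihara coefficients. We prove three extensions. The first is a three-parameter product identity for the non-stable functions, with Askey–Wilson coefficients. The second is a four-parameter elliptic identity, with ${}_{12}V_{11}$ coefficients. The third is a Pfaffian identity containing both theorems of Fischer and Gangl as well as the two-parameter identity. We also prove bounded versions of the last two.

## 1. Introduction

A partition $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ has $n$ parts, $m_r$ of which equal $r$. We write $(x)_m=\prod_{i=0}^{m-1}(1-xq^i)$, $(x,y,\dots)_m=(x)_m(y)_m\cdots$ and ${m\brack k}=(q)_m/((q)_k(q)_{m-k})$. Given spin parameters $s_0,s_1,\dots$, put

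$$\rho_s(u)=\frac{u-s}{1-su},\qquad R_r=\prod_{j<r}\rho_{s_j},\qquad S_r=\prod_{j<r}s_j,\qquad \tau_r=S_r\,q^{m_0+\dots+m_{r-1}}.$$

The spin Hall–Littlewood functions [BP], in the form used in [FG], are

$$F_\lambda(u_1,\dots,u_n)=(1-q)^n\,\mathrm{Sym}\Bigg[\prod_{i<j}\frac{u_i-qu_j}{u_i-u_j}\prod_{i}\frac{R_{\lambda_i}(u_i)}{1-s_{\lambda_i}u_i}\Bigg],$$

where Sym is the sum over all permutations of the $u_i$.

**Conventions.** Parameters are generic complex numbers. They may be specialised afterwards wherever both sides are defined. Infinite sums are read as in [FG]: for some $J\ge1$ we have $s_j=s_J$ for all $j\ge J$, and both sides are expanded as power series at $u_1=\dots=u_n=s_J$.

### 1.1. The best previous results

Fischer and Gangl [FG, Theorem 1.1] proved

$$\sum_\lambda\prod_{r\ge0}\frac{(-s_r)_{m_r}}{(q)_{m_r}}F_\lambda=\prod_i\frac1{1-u_i}\prod_{i<j}\frac{1-qu_iu_j}{1-u_iu_j}.\tag{1}$$

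Their Theorem 1.2 evaluates a second sum, with one free parameter $\gamma$, as a Pfaffian. Gavrilova [G] had found another one-parameter Pfaffian identity, supported on partitions with even multiplicities.

The most general product identity known to me is due to Chen and Ding [CD] for homogeneous spin, and to Gavrilova and Korotkikh [GK] for inhomogeneous spin. It concerns the stable functions, which up to normalisation are the case $s_0=0$. It expands

$$\prod_i\frac{(1-au_i)(1-bu_i)}{1-u_i^2}\prod_{i<j}\frac{1-qu_iu_j}{1-u_iu_j}\tag{2}$$

with coefficients that are products of Al-Salam–Chihara polynomials, extending Warnaar's Hall–Littlewood identity [W]. Both papers also give skew versions, and [GK] gives a spin $q$-Whittaker version. Those are not considered here.

Bounded identities are known for Hall–Littlewood polynomials [M, RW], and in a special case related to alternating sign matrices [F].

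### 1.2. A three-parameter product identity

Define

$$\begin{aligned}W_m(s,\tau;a,b,c)&=s^{-m}q^{-\binom m2}\sum_{k=0}^m{m\brack k}\tau^{k-m}(as,bs,cs)_k\,(\tau,s^2q^k,abcs\tau q^k)_{m-k}\\&=\frac{(s^2,\tau,abcs\tau)_m}{(s\tau)^mq^{\binom m2}}\;{}_4\phi_3\!\left({q^{-m},\,as,\,bs,\,cs\atop s^2,\,q^{1-m}/\tau,\,abcs\tau};q,q\right).\end{aligned}\tag{3}$$

For each $m$, this is the general terminating balanced ${}_4\phi_3$, that is, a general Askey–Wilson polynomial of degree $m$.

**Theorem 1.** *We have*

$$\sum_\lambda\prod_{r\text{ even}}\frac{W_{m_r}(s_r,\tau_r;a,b,c)}{(q)_{m_r}}\prod_{r\text{ odd}}\frac{(-a)^{m_r}W_{m_r}(s_r,a\tau_r;a^{-1},b,c)}{(q)_{m_r}}\,F_\lambda$$

$$=\prod_i\frac{(1-au_i)(1-bu_i)(1-cu_i)}{u_i(1-u_i^2)}\prod_{i<j}\frac{1-qu_iu_j}{1-u_iu_j}.$$

Divide by $(-c)^n$ and let $c\to\infty$. The right side becomes (2), and $W_m$ is replaced by

$$\sum_k{m\brack k}(ab)^{m-k}(as,bs)_k(\tau,s^2q^k)_{m-k}.$$

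This limit already extends the two-parameter identity to arbitrary $s_0$. At $s_0=0$ we have $\tau_r=0$ for $r\ge1$, and the Al-Salam–Chihara coefficients reappear. At $a=-1$, $b=0$ we get (1). The new feature is that the weight of the parts equal to $r$ depends, through $\tau_r$, on the number of smaller parts.

### 1.3. A four-parameter elliptic identity

Let $0<|p|<1$ and $\theta(x)=\prod_{k\ge0}(1-p^kx)(1-p^{k+1}/x)$. Write $\theta(x,y,\dots)=\theta(x)\theta(y)\cdots$. In the elliptic setting we use

$$(x)_m=\prod_{i=0}^{m-1}\theta(xq^i),\qquad\rho_s(u)=\frac{u\,\theta(s/u)}{\theta(su)},\qquad\omega(u,v)=\frac{\theta(qv/u)}{\theta(v/u)}.$$

At $p=0$ the first two reduce to their earlier meanings. Put $e=abcd$ and

$$E_\lambda=\theta(q)^n\,\mathrm{Sym}\Bigg[\prod_{i<j}\omega(u_i,u_j)\prod_i\frac{\theta(e\,q^{2(n-i)}S_{\lambda_i}^2s_{\lambda_i}u_i)}{\theta(s_{\lambda_i}u_i)}R_{\lambda_i}(u_i)\Bigg].$$

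Up to normalisation, these are the elliptic weight functions of Felder–Varchenko [FV] and Borodin [B], with dynamical parameter $e$ and with inhomogeneities specialised as in [FG]. Setting $p=0$ and then $e=0$ gives $F_\lambda$.

Recall the series

$${}_{12}V_{11}(x;b_1,\dots,b_7)=\sum_{k\ge0}\frac{\theta(xq^{2k})}{\theta(x)}\frac{(x,b_1,\dots,b_7)_k}{(q,xq/b_1,\dots,xq/b_7)_k}q^k,$$

and define

$$\begin{aligned}V_m(s,\tau;a,b,c,d)={}&\frac{\tau^{-2m}q^{-m(m-1)}(a\tau,b\tau,c\tau,d\tau,s^2,abcds\tau)_m}{(abcd\tau^2,\ abcds^2\tau^2q^{m-1},\ sq^{1-m}/\tau)_m}\\&\times{}_{12}V_{11}\Big(\frac{sq^{-m}}\tau;as,bs,cs,ds,\frac{q^{1-m}}{s\tau},\frac{q^{1-m}}{abcd\tau^2},q^{-m}\Big).\end{aligned}$$

The prefactor is multiplied into each term before parameters are specialised; the resulting terms are given by (12) below. The series is terminating and balanced, as in the elliptic $6j$-symbols of [FT]. Finally, put

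$$c_\lambda=\prod_{r\text{ odd}}\frac{V_{m_r}(s_r,\tau_r;a,b,c,d)}{(q)_{m_r}}\prod_{r\text{ even}}\frac{(-a)^{m_r}V_{m_r}(s_r,a\tau_r;a^{-1},b,c,d)}{(q)_{m_r}},$$

$$K_n(u)=\prod_i\frac{\theta(au_i,bu_i,cu_i,du_i)}{u_i\,\theta(u_i^2)}\prod_{i<j}\frac{\theta(qu_iu_j)}{\theta(u_iu_j)}.$$

**Theorem 2.** *(a) We have $\sum_\lambda c_\lambda E_\lambda=K_n(u)$.*

*(b) Let $N\ge2$ be even, and let the parameters be generic subject to $q^{n-1}abcd\,S_N=1$. Then*

$$\sum_{\lambda_1<N}c_\lambda E_\lambda=\sum_{\sigma\in\{\pm1\}^n}K_n(u_1^{\sigma_1},\dots,u_n^{\sigma_n})\prod_{i:\,\sigma_i=-1}R_N(u_i).$$

The elliptic Littlewood identities of Rains [R2] concern a different family, the $BC_n$-symmetric interpolation functions.

### 1.4. A common Pfaffian identity and its bounded form

Here $p=0$. Fix $\nu$. For $\pi=(\alpha,\beta,s,\xi,\delta)$ define $w_\pi(0)=1$, $w_\pi(1)=\alpha+\beta s+\xi$ and, for $m\ge1$,

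$$w_\pi(m+1)=(\alpha+\beta sq^m)w_\pi(m)-\big[\nu(1-q^m)(1-s^2q^{m-1})-\delta q^m\big]w_\pi(m-1).\tag{4}$$

Put $z(u)=\xi+(1-su)\dfrac{\alpha+\beta u}{1-u^2}$ and

$$A(u,v)=\frac{u-v}{1-uv}\left[z(u)z(v)-\xi w_\pi(1)+\frac{q\delta(1-uv)-(1-q)\nu(1-su)(1-sv)}{1-quv}\right],\tag{5}$$

$$P^\pi_n(u)=\prod_{i<j}\frac{1-qu_iu_j}{u_i-u_j}\ \mathrm{Pf}\big(A(u_i,u_j)\big).$$

For odd $n$, the skew-symmetric matrix has an extra first row and column, indexed by $0$, with $(0,j)$ entry $z(u_j)$.

Let $\pi_r=(\alpha,\beta,s_r,\xi_r,\delta_r)$ for even $r$, and $\pi_r=(\beta,\alpha,s_r,\xi_r,\delta_r)$ for odd $r$.

**Theorem 3.** *(a) If $\xi_r=\delta_r=0$ for all $r\ge1$, then*

$$\sum_\lambda\prod_{r\ge0}\frac{w_{\pi_r}(m_r)}{(q)_{m_r}}F_\lambda=\frac{P_n^{\pi_0}(u)}{\prod_i(1-s_0u_i)}.$$

*(b) If $N\ge1$ and $\xi_r=\delta_r=0$ for $0<r<N$, then*

$$\sum_{\lambda_1\le N}\prod_{r=0}^N\frac{w_{\pi_r}(m_r)}{(q)_{m_r}}F_\lambda=\sum_{T\sqcup U=\{1,\dots,n\}}\frac{P^{\pi_N}_{|T|}(u_T^{-1})\,P^{\pi_0}_{|U|}(u_U)\prod_{i\in T}R_N(u_i)}{\prod_{i\in T}(1-s_Nu_i)\prod_{j\in U}(1-s_0u_j)}\prod_{i\in T,\,j\in U}\frac{u_i-qu_j}{u_i-u_j}.$$

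Here $u_U=(u_j)_{j\in U}$ and $u_T^{-1}=(1/u_i)_{i\in T}$. Apart from $q$, the spins and an overall scale, (a) has four free parameters and (b) has six. With $t=q^{1/2}$, part (a) specialises as follows (see §5.4).

| $\alpha$ | $\beta$ | $\nu$ | $\xi_0$ | $\delta_0$ | Known identity |
|---|---|---|---|---|---|
| $1$ | $1$ | $0$ | $0$ | $0$ | [FG, Theorem 1.1] |
| $1+t$ | $1+t$ | $t$ | $(\gamma-1)(t-s_0/\gamma)$ | $(\gamma^2-1)(q-s_0^2/\gamma^2)/t$ | [FG, Theorem 1.2] |
| $0$ | $0$ | $-1$ | $0$ | $(1-\gamma)(1-s_0^2/(q\gamma))$ | [G] |
| $1+ab$ | $-a-b$ | $ab$ | $-ab$ | $-ab$ | [CD, GK], when $s_0=0$ |

**Sources of the method.** Removing the smallest parts of $\lambda$ is the strategy of [FG]. Shuffle products are a standard description of weight functions [FRV]. Characterising functions by residue recursions goes back to Korepin and Izergin. Pfaffians of this general shape occur for six-vertex models on a triangle [BFK, GGMW], and [GGMW] also uses shuffle formulas. Sums over sign changes like that in Theorem 2(b) appear in [R1].

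## 2. Shuffle products and residues

We treat two cases together. In the *elliptic case*, $0<|p|<1$. In the *rational case*, $p=0$, all functions are rational, and the parameters called $e$ and $\mu$ are $0$, so that $E_\lambda=F_\lambda$.

In both cases

$$\theta(1/x)=-\theta(x)/x,\qquad \rho_s(u)\rho_s(1/u)=1,\qquad\omega(1/u,1/v)=\omega(v,u).$$

The first relation gives

$$\frac{(x)_n}{(x)_{n-k}}=x^kQ\,(q^{1-n}/x)_k,\qquad Q=(-1)^kq^{(n-1)k-\binom k2}.\tag{6}$$

In the elliptic case, $\theta(px)=-\theta(x)/x$. We say that $f$ has *index* $\mu$ in $u$ if $f(pu)=f(u)/\mu$. Thus $\theta(xu)/\theta(yu)$ has index $x/y$, and $\rho_s$ has index $s^{-2}$. The function $\omega(u,v)$ has index $q^{-1}$ in $u$ and index $q$ in $v$.

Let $\Sigma=\{\pm1,\pm\sqrt p\}$ in the elliptic case and $\Sigma=\{\pm1,0,\infty\}$ in the rational case. For $\epsilon\in\Sigma$, the ratio $\eta(\epsilon)=\omega(\epsilon,v)/\omega(1/\epsilon,v)$ does not depend on $v$:

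| $\epsilon$ | $1$ | $-1$ | $\pm\sqrt p$ or $0$ | $\infty$ |
|---|---|---|---|---|
| $\rho_s(\epsilon)$ | $1$ | $-1$ | $-s$ | $-1/s$ |
| $\eta(\epsilon)$ | $1$ | $1$ | $q$ | $1/q$ |

We list the values of functions on $\Sigma$ in this order, omitting the last entry in the elliptic case. **At $\infty$, the symbol Res will mean the limit of the function.**

### 2.1. The shuffle product

For symmetric functions $f$ and $g$ of $k$ and $n-k$ variables, put

$$f*g=\sum_{\substack{T\sqcup U=\{1,\dots,n\}\\|T|=k}}f(u_T)\,g(u_U)\prod_{i\in T,\,j\in U}\omega(u_i,u_j).$$

This product is associative. It creates no pole along $u_i=u_j$, since a symmetric function cannot have a simple pole there. In the elliptic case, all terms of each of our shuffles will have the same index, so no pole is created along $u_i\in p^{\mathbb Z}u_j$ either.

For a function $\chi$ of one variable, write $\langle\chi\rangle f=f\prod_i\chi(u_i)$ and $\langle\chi\rangle_m=\prod_{i=1}^m\chi(u_i)$. The operator $\langle\chi\rangle$ respects $*$, and $\langle\chi\rangle f*g$ means $(\langle\chi\rangle f)*g$. With $f^\vee(u)=f(u^{-1})$ we have $(f*g)^\vee=g^\vee*f^\vee$.

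Let $\mathbf s_n=(s,sq,\dots,sq^{n-1})$. Since $\omega(qv,v)=0$, only $T=\{1,\dots,k\}$ contributes at this point. Telescoping gives

$$(f*g)(\mathbf s_n)={n\brack k}f(\mathbf s_k)\,g(sq^k,\dots,sq^{n-1}),\tag{7}$$

provided $f$ and $g$ are finite at the subtuples of $\mathbf s_n$. Telescoping also gives

$$\prod_{i}\frac1{\theta(u_i^2)}\prod_{i<j}\frac{\theta(qu_iu_j)}{\theta(u_iu_j)}\bigg|_{u=\mathbf s_k}=\frac1{(s^2)_k}.\tag{8}$$

Define

$$G_m^{s,\mu}=\prod_{i=1}^m\frac{\theta(\mu sq^{m-1}u_i)}{\theta(su_i)}.$$

In the rational case this is $\prod_i(1-su_i)^{-1}$.

**Lemma 4.** *We have*

$$\frac{E_\lambda}{\prod_r(q)_{m_r}}=\cdots*\langle R_2\rangle G_{m_2}^{s_2,e\tau_2^2}*\langle R_1\rangle G_{m_1}^{s_1,e\tau_1^2}*G_{m_0}^{s_0,e}.$$

*Proof.* Symmetrise first within each block of equal parts. It then suffices to prove, with $y=e\tau_r^2s_r$, that

$$\theta(q)^m\,\mathrm{Sym}\Big[\prod_{i<j}\omega(u_i,u_j)\prod_{i=1}^m\theta(yq^{2(m-i)}u_i)\Big]=(q)_m\prod_{i=1}^m\theta(yq^{m-1}u_i).$$

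In each variable, the left side divided by the right side is an elliptic function with at most one simple pole modulo $p^{\mathbb Z}$. It is therefore constant. At $\mathbf s_m$ only the identity permutation contributes, and the two sides agree. For the rational case, let $p\to0$ and then $y\to0$. ∎

### 2.2. Systems

For a sequence $Z=(Z_n)$ of symmetric functions, with $Z_n=0$ for $n<0$, consider the linear conditions

$$\lim_{u_1\to1/u_2}\theta(u_1u_2)Z_n=\theta(q)\,\Phi(u_2)\,Z_{n-2}(u_3,\dots,u_n)\prod_{j\ge3}\omega(u_2,u_j)\,\omega(1/u_2,u_j),\tag{R1}$$

$$\operatorname*{Res}_{u_1=\epsilon}Z_n=g(\epsilon)\,Z_{n-1}(u_2,\dots,u_n)\prod_{j\ge2}\omega(1/\epsilon,u_j).\tag{R2}$$

In (R2) the pole is required to be at most simple. If $\epsilon=\infty$, the limit is required to be finite.

We call $Z$ a *system with data* $(\Phi,g,\mu)$ if:

- $Z_0=1$, and $Z_n\prod_i\theta(u_i^2)\prod_{i<j}\theta(u_iu_j)$ is holomorphic on $(\mathbb C^*)^n$;
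- (R1) holds, and (R2) holds for every $\epsilon\in\Sigma$;
- in the elliptic case, $Z_n$ has index $\mu q^{n-1}$ in each variable.

The right sides of Theorems 1 and 2(a) have the form $K_n=\prod_i\phi(u_i)\prod_{i<j}\omega(1/u_i,u_j)$. By inspection, they are systems with $\Phi(u)=\phi(u)\phi(1/u)$, $g=\operatorname{Res}\phi$ and $\mu=e$.

**Lemma 5.** *Fix $m$ and functions $\chi,h$ of one variable. Let $X_n=\langle\chi\rangle Y_{n-m}*\langle h\rangle_m$.*

*(i) If $Y$ satisfies (R1) with $\Phi$, then $X$ satisfies it with $\chi(u)\chi(1/u)\Phi(u)$.*

*(ii) Let $\chi$ and $h$ be finite at $\epsilon\in\Sigma$, with $h(\infty)=0$ if $\epsilon=\infty$. If $Y$ satisfies (R2) at $\epsilon$ with $g(\epsilon)$, then $X$ satisfies it with $\chi(\epsilon)\eta(\epsilon)^mg(\epsilon)$.*

*Proof.* In (i) only terms with $1,2\in T$ contribute, and in (ii) only terms with $1\in T$. The condition on $Y$ supplies the required factors for $j\in T$. For $j\in U$, the shuffle supplies $\omega(1/u_2,u_j)\omega(u_2,u_j)$ in (i), and $\omega(\epsilon,u_j)=\eta(\epsilon)\omega(1/\epsilon,u_j)$ in (ii). ∎

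**Lemma 6.** *Let $Z$ be a system with data $(\Phi,g,\mu)$. For each $m\ge0$, let $Y^{(m)}$ be a system with data $(\Phi,\ g/(\rho_s\eta^m),\ \mu s^2q^{2m})$. Then*

$$Z_n=\sum_{m=0}^nw(m)\,\langle\rho_s\rangle Y^{(m)}_{n-m}*G_m^{s,\mu},\qquad w(m)=\frac{(s^2)_m}{(\mu s^2q^{m-1})_m}Z_m(\mathbf s_m).\tag{9}$$

*Proof.* We use induction on $n$; the case $n=0$ is trivial. Let $D$ be $Z_n$ minus the terms with $m<n$. In the elliptic case, each term has index $\mu q^{n-1}$ in every variable.

By Lemma 5, each term satisfies (R1) and (R2) with $\Phi$ and $g$. The cases $n-1$ and $n-2$ of (9) therefore show that $D$ has zero residue at $u_1=1/u_j$ and at $u_1\in\Sigma$.

So the only possible pole of $D$ in $u_1$ is a simple pole at $1/s$, modulo $p^{\mathbb Z}$ in the elliptic case. In the rational case $D$ also vanishes at $\infty$, so $D/G_n^{s,\mu}$ is a bounded polynomial in $u_1$. In the elliptic case, $D/G_n^{s,\mu}$ is elliptic in $u_1$ with at most one simple pole. In both cases it is independent of $u_1$, and by symmetry it is constant.

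Evaluate at $\mathbf s_n$. The terms with $m<n$ vanish by (7), since $\rho_s(s)=0$. Hence the constant is $w(n)$. ∎

**Proposition 7.** *Let $K=Z^{0,0}$ be a system with data $(\Phi,g,e)$. Suppose that for all $r\ge1$ and $l\ge0$ there is a system $Z^{r,l}$ with data*

$$\Big(\Phi,\ \ g\cdot\big(1,\,(-1)^r,\,(-1)^r/\tau,\,(-1)^r\tau\big),\ \ e\tau^2\Big),\qquad\tau=S_rq^l.\tag{10}$$

*Let $w_{r,l}$ be the weight in (9) for $Z=Z^{r,l}$ and $s=s_r$. Summing over partitions with $l$ parts, put*

$$L^N_l=\sum_{\lambda_1<N}\ \prod_r\frac{w_{r,\,m_0+\dots+m_{r-1}}(m_r)}{(q)_{m_r}}\,E_\lambda.$$

*Then, for $N\ge1$,*

$$K_n=\sum_{l=0}^n\langle R_N\rangle Z^{N,l}_{n-l}*L^N_l,\tag{11}$$

*and $L^N_n\to K_n$ as power series when $N\to\infty$.*

*Proof.* The middle entry of (10) is $g/(R_r\eta^l)$. So Lemma 6 applies to $Z^{r,l}$ with $s=s_r$ and $Y^{(m)}=Z^{r+1,l+m}$. Applying it for $r=0,\dots,N-1$ and using Lemma 4 gives (11).

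Consider a term of (11) with $l<n$, multiplied by $\prod_{i<j}(u_i-u_j)$. It is a sum of germs holomorphic at $(s_J,\dots,s_J)$, each divisible by some $R_N(u_i)$. So the term vanishes there to order at least $N-J-\binom n2$, which tends to infinity. In the same way, $E_\lambda$ has order at least $\lambda_1-J-\binom n2$. ∎

The next lemma is used for the bounded identities.

**Lemma 8.** *Let $X_0=Y_0=1$ and $\chi(u)\in\{1,1/u\}$. Put $C_k=\sum_j\langle\chi\rangle X_j^\vee*Y_{k-j}$.*

*(i) If $X$ and $Y$ satisfy (R1) with the same $\Phi(u)=\Phi(1/u)$, then $C_k$ has no pole along $u_1u_2=1$.*

*(ii) Let $\epsilon\in\Sigma\setminus\{0,\infty\}$. Suppose $X$ satisfies (R2) at $1/\epsilon$, $Y$ satisfies (R2) at $\epsilon$, and*

$$\eta(\epsilon)^{k-1}\operatorname*{Res}_{u=\epsilon}\chi(u)X_1(1/u)+\operatorname*{Res}_{u=\epsilon}Y_1(u)=0.$$

*Then $C_k$ has no pole at $u_1=\epsilon$.*

*Proof.* (i) Fix a splitting $T'\sqcup U'=\{3,\dots,n\}$. The singular terms arise by adding both $1$ and $2$ to $T'$, or both to $U'$. Apply (R1) and $\omega(1/u,1/v)=\omega(v,u)$. The two residues then agree except for the sign coming from $\theta(1/x)=-\theta(x)/x$, so they cancel.

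(ii) Fix a splitting $T'\sqcup U'=\{2,\dots,k\}$. Adding $1$ to $U'$ contributes $\operatorname{Res}Y_1$ times

$$\prod_{i\in T'}\omega(u_i,\epsilon)\prod_{j\in U'}\omega(1/\epsilon,u_j).$$

Adding $1$ to $T'$ contributes $\operatorname{Res}\chi(u)X_1(1/u)$ times $\prod_{T'}\omega(\epsilon,1/u_i)\prod_{U'}\omega(\epsilon,u_j)$. The latter product is $\eta(\epsilon)^{k-1}$ times the former, and all other factors agree. ∎

## 3. Proof of Theorem 1

We work in the rational case. Let $K$ be the right side of Theorem 1, with data $(\Phi,g,0)$ and

$$\phi=\phi_{a,b,c}=\frac{(1-au)(1-bu)(1-cu)}{u(1-u^2)}.$$

Thus $g(0)=1$ and $g(\infty)=abc$. Define

$$Z_n^\tau(a,b,c)=\sum_{m=0}^n(\tau)_m\,K_{n-m}*\langle h\rangle_m,\qquad h(u)=\frac1{\tau u}-abc.$$

We claim that $Z^\tau$ is a system with data $(\Phi,\ g\cdot(1,1,1/\tau,\tau),\ 0)$. Lemma 5 gives (R1), and (R2) at $\pm1$. At $0$ and $\infty$, terms with $1\in T$ and terms with $1\in U$ both contribute. We have

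$$\omega(0,v)=\omega(v,\infty)=q,\qquad \omega(v,0)=\omega(\infty,v)=1.$$

Hence the coefficient of $K_{n-1-m}*\langle h\rangle_m$ in $\operatorname{Res}_{u_1=0}Z_n^\tau$ is

$$q^m(\tau)_m+\tau^{-1}(\tau)_{m+1}=\tau^{-1}(\tau)_m.$$

Its coefficient in $\lim_{u_1\to\infty}Z_n^\tau$ is

$$abc\,q^{n-1-m}\big((\tau)_m-(\tau)_{m+1}\big)=abc\,\tau\,q^{n-1}(\tau)_m.$$

This proves the claim.

Now put $\tau=S_rq^l$ and

$$Z^{r,l}_n=\begin{cases}Z^\tau_n(a,b,c),&r\text{ even},\\(-a)^nZ_n^{a\tau}(a^{-1},b,c),&r\text{ odd}.\end{cases}$$

Since $(1)_m=0$ for $m\ge1$, we have $Z^{0,0}=K$. For even $r$, the data are those of (10). For odd $r$, use $-a\,\phi_{1/a,b,c}=\rho_a\phi$. The function $\Phi$ is unchanged, and the second datum is

$$g\rho_a\cdot(1,1,1/(a\tau),a\tau)=g\cdot(1,-1,-1/\tau,-\tau),$$

again as in (10). So Proposition 7 applies.

It remains to compute the weights. By (7) and (8),

$$Z_m^\tau(\mathbf s_m)=s^{-m}q^{-\binom m2}\sum_{k=0}^m{m\brack k}\frac{(as,bs,cs)_k}{(s^2)_k}\,\tau^{k-m}(\tau,abcs\tau q^k)_{m-k}.$$

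Multiplying by $(s^2)_m$ gives the first line of (3). The second line follows from (6). ∎

**Remark.** The function $Z_k^\tau$ is a Laurent polynomial in $\tau$ with exponents in $[-k,k]$. So (11) and induction on $n$ also give numerical convergence of the sums over $\lambda_1<N$, at generic $u$, whenever $R_N(u_i)(|S_N|+|S_N|^{-1})\to0$ for all $i$. For this the $s_j$ need not be eventually constant.

## 4. Proof of Theorem 2

We work in the elliptic case, with $\phi=\phi_{a,b,c,d}=\theta(au,bu,cu,du)/(u\theta(u^2))$. The system $K$ has data $(\Phi,g,e)$.

### 4.1. Construction of the systems

Put

$$h_m=\frac{(a\tau,b\tau,c\tau,d\tau)_m}{\tau^{2m}q^{m(m-1)}(e\tau^2)_m},\qquad\psi_m(u)=\frac{\theta(e\tau u)}{\theta(q^{1-m}u/\tau)},$$

$$Z_n^\tau(a,b,c,d)=\sum_{m=0}^nh_m\,\langle1/\rho_{\tau q^m}\rangle K_{n-m}*\langle\psi_m\rangle_m.$$

**Lemma 9.** *$Z^\tau$ is a system with data $(\Phi,\ g/\rho_\tau,\ e\tau^2)$.*

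*Proof.* In the $m$-th term, a variable in $T$ has index $\tau^2q^{2m}\cdot eq^{n-m-1}\cdot q^{-m}$. A variable in $U$ has index $e\tau^2q^{m-1}\cdot q^{n-m}$. Both equal $e\tau^2q^{n-1}$. Conditions (R1) and (R2) follow from Lemma 5, because $\eta^m/\rho_{\tau q^m}=1/\rho_\tau$ on $\Sigma$.

It remains to show that the apparent simple poles at $u_1=x:=\tau q^m$, for $0\le m<n$, cancel. Fix $T'\sqcup U'=\{2,\dots,n\}$ with $|U'|=m$. Two corresponding terms are singular: term $m$ with $T=T'\cup\{1\}$, and term $m+1$ with $U=U'\cup\{1\}$.

From $1/\rho_x(u)=-\theta(xu)/(x\theta(u/x))$ we get

$$\frac{\omega(1/x,u)}{\rho_x(u)}=\frac{\omega(u,x)}{\rho_{qx}(u)}=-\frac{\theta(qxu)}{x\,\theta(u/x)}.$$

We also have $\omega(x,u)\psi_m(u)=\psi_{m+1}(u)$. These identities match the factors belonging to $T'$ and to $U'$, respectively.

Multiply the two terms by $\theta(u_1/x)$ and set $u_1=x$. They become a common factor times $-h_m\phi(x)\theta(x^2)/x$ and $h_{m+1}\theta(e\tau x)$. Their sum is zero, because

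$$\frac{h_{m+1}}{h_m}=\frac{\theta(ax,bx,cx,dx)}{x^2\,\theta(e\tau x)}.\qquad∎$$

### 4.2. Proof of (a)

Put $\tau=S_rq^l$ and

$$Z^{r,l}_n=\begin{cases}Z^\tau_n(a,b,c,d),&r\text{ odd},\\(-a)^nZ_n^{a\tau}(a^{-1},b,c,d),&r\text{ even}.\end{cases}$$

Again $-a\,\phi_{1/a,b,c,d}=\rho_a\phi$. So the second datum is $g/\rho_\tau=g\cdot(1,-1,-1/\tau)$ for odd $r$, and $g\rho_a/\rho_{a\tau}=g\cdot(1,1,1/\tau)$ for even $r$. In both cases the first datum is $\Phi$ and the third is $e\tau^2$. For $r=l=0$, the coefficient $h_m$ contains the factor $(1)_m$. Only $m=0$ survives, and $Z^{0,0}=K$. Hence Proposition 7 applies.

We now identify the weights. Take $\tau$ arbitrary again, and write $m=n-k$. By (7) and (8), the weight $w(n)$ of $Z^\tau(a,b,c,d)$ is

$$\begin{gathered}w(n)=\frac{(s^2)_n}{(e\tau^2s^2q^{n-1})_n}\sum_{k=0}^nv_k,\\ v_k={n\brack k}\frac{(as,bs,cs,ds)_k}{(s^2)_k\,s^kq^{\binom k2}}\cdot\frac{(s\tau q^m)_k}{(-\tau q^m)^k(sq^{-m}/\tau)_k}\cdot\frac{h_m\,(es\tau q^k)_m}{(sq^{k+1-m}/\tau)_m}.\end{gathered}\tag{12}$$

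Let $x=sq^{-n}/\tau$, and let $Q$ be as in (6). Then

$${n\brack k}=q^kQ\frac{(q^{-n})_k}{(q)_k},\qquad(s\tau q^m)_k=(s\tau)^kQ\Big(\frac{q^{1-n}}{s\tau}\Big)_k,\qquad(es\tau q^k)_m=\frac{(es\tau)_n}{(es\tau)_k},$$

$$\frac{h_m}{h_n}=\frac{Q^{-1}\,(q^{1-n}/(e\tau^2))_k}{\prod_{y\in\{a,b,c,d\}}(q^{1-n}/(y\tau))_k},\qquad\frac{(xq)_n}{(sq^{-m}/\tau)_k(sq^{k+1-m}/\tau)_m}=\frac{\theta(xq^{2k})}{\theta(x)}\frac{(x)_k}{(xq^{n+1})_k}.$$

The monomial factors in $v_k/v_0$ multiply to $(-1)^kQ\,q^{k-\binom k2-mk}=q^k$. Thus $v_k/v_0$ is the $k$-th term of the ${}_{12}V_{11}$ in the definition of $V_n$. Since $v_0=h_n(es\tau)_n/(sq^{1-n}/\tau)_n$, we obtain $w(n)=V_n(s,\tau;a,b,c,d)$. ∎

### 4.3. Proof of (b)

Solve $q^{n-1}eS_N=1$ for $d$. In the denominators of $Z^{r,l}$ and of (12), the parameter $d$ occurs only through the quantities $eS_r^2=q^{1-n}S_r^2/S_N$. These remain generic, so (11) still holds, in any number of variables.

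The right side of (b) is $\sum_j\langle R_N\rangle K_j^\vee*K_{n-j}$. By (11) it equals

$$\sum_{l=0}^n\langle R_N\rangle C^{(l)}*L^N_l,\qquad C^{(l)}=\sum_jK_j^\vee*Z^{N,l}_{k-j},\quad k=n-l.$$

Since $C^{(n)}=1$, it suffices to show that $C^{(l)}=0$ for $l<n$.

Put $\tau=S_Nq^l$, so that $eq^{k-1}=1/\tau$. In $C^{(l)}$, a variable in $T$ has index $(eq^{k-1})^{-1}=\tau$. A variable in $U$ has index $e\tau^2q^{k-1}=\tau$ as well.

By Lemma 8(i), there is no pole along $u_1u_2=1$. The product $K$ satisfies (R2) at every pole of $\phi$, and

$$\phi(1/u)=-\rho_a(u)\rho_b(u)\rho_c(u)\rho_d(u)\,\phi(u).$$

Hence, on $\Sigma$,

$$\eta^{k-1}\operatorname{Res}\phi(1/u)=-g\cdot(1,1,eq^{k-1})=-g\cdot(1,1,1/\tau).$$

As $N$ is even, this is $-\operatorname{Res}Z_1^{N,l}$ by (10). By Lemma 8(ii), there is no pole at $u_1\in\Sigma$.

Thus $C^{(l)}$ is holomorphic in $u_1\in\mathbb C^*$ and has index $\tau\notin p^{\mathbb Z}$. Comparing Laurent coefficients shows that it is zero. ∎

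## 5. Proof of Theorem 3

We return to the rational case. Sequences are multiplied by the rule $(X*Y)_n=\sum_jX_j*Y_{n-j}$.

### 5.1. Properties of the Pfaffian

Fix $\pi=(\alpha,\beta,s,\xi,\delta)$, and put

$$y(u)=\frac{\alpha+\beta u}{1-u^2},\qquad\bar y(u)=\frac{\beta+\alpha u}{1-u^2}.$$

Direct calculation gives

$$y(1/u)=-u\bar y(u),\qquad \bar y(1/u)=-uy(u),\qquad(1-su)y(u)-(u-s)\bar y(u)=\alpha+\beta s.\tag{13}$$

It follows that

$$\begin{gathered}z(u)=w_\pi(1)+(u-s)\bar y(u),\\ z(u)z(1/u)-\xi w_\pi(1)=(1-su)(1-s/u)\,y(u)y(1/u).\end{gathered}\tag{14}$$

Let $\Phi_0(u)=y(u)y(1/u)-\nu=-u\,y(u)\bar y(u)-\nu$. This function is symmetric in $\alpha$ and $\beta$.

**Lemma 10.** *The function $P_n^\pi\prod_i(1-u_i^2)\prod_{i<j}(1-u_iu_j)$ is a polynomial, and $P_n^\pi$ is bounded as $u_1\to\infty$. The sequence $P^\pi$ satisfies (R1) with $\Phi=(u-s)(1/u-s)\Phi_0$, and (R2) at $\pm1$ with $g=\operatorname{Res}z$. Moreover,*

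$$P_n^\pi\big|_{qu_1u_2=1}=q^{n-1}\big[\delta+\nu(1-su_1)(1-su_2)\big]\,P_{n-2}^\pi(u_3,\dots,u_n).\tag{15}$$

*Proof.* The Pfaffian is antisymmetric in the $u_i$, so $P_n^\pi$ is symmetric and has no pole along $u_i=u_j$. The prefactor removes the poles along $qu_iu_j=1$. The matrix entries and the prefactor are bounded as $u_1\to\infty$.

Along $u_1u_2=1$ and along $qu_1u_2=1$, only the $(1,2)$ entry is singular. Its coefficient is the Pfaffian with rows and columns $1,2$ removed. For $j\ge3$, the factor

$$\frac{(1-qu_1u_j)(1-qu_2u_j)}{(u_1-u_j)(u_2-u_j)}$$

equals $\omega(u_2,u_j)\omega(1/u_2,u_j)$ on the first locus and $q$ on the second. Together with (5) and (14), this gives (R1) and (15).

At $u_1=\epsilon=\pm1$, the $(1,j)$ entry has residue $\epsilon g(\epsilon)z(u_j)$. The prefactor contributes $\epsilon^{n-1}\prod_{j\ge2}\omega(\epsilon,u_j)$. If $n$ is even, the residue of row $1$ is $\epsilon g(\epsilon)$ times the border row for $u_2,\dots,u_n$, and (R2) follows.

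If $n$ is odd, the $(0,1)$ entry has residue $g(\epsilon)$. Replace row and column $1$ by their residues, and subtract from them $\epsilon g(\epsilon)$ times row and column $0$. Only the entries $(0,1)$ and $(1,0)$ remain in that row and column, and (R2) follows again. ∎

Let $B$ be the sequence $P^\pi$ for $\pi=(\alpha,\beta,0,0,0)$, and let $\bar B$ be the same with $\alpha$ and $\beta$ interchanged. Then $B_1=y$ and $\bar B_1=\bar y$. Both sequences satisfy (R1) with $\Phi_0$. For $n\ge1$, both $B_n$ and $\bar B_n$ vanish as $u_1\to\infty$, because row $1$ does. Also,

$$P^\pi=\langle1-su\rangle B\qquad\text{if }\xi=\delta=0.\tag{16}$$

### 5.2. Removing the smallest parts

**Lemma 11.** *We have $P_n^\pi=\sum_{m=0}^nw_\pi(m)\,\langle u-s\rangle\bar B_{n-m}*\langle1\rangle_m$.*

*Proof.* We first prove the formula with some constants $c(m)$ in place of $w_\pi(m)$, starting from $c(0)=1$. By Lemmas 5 and 10 and by (14), each term on the right satisfies the same conditions (R1), and (R2) at $\pm1$, as $P^\pi$. Each term is regular at $u_1=0$ and bounded at $u_1=\infty$. By induction, $P_n^\pi$ minus the terms with $m<n$ has no poles and is bounded in each variable. It is therefore a constant, which we call $c(n)$.

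By (7), $c(m)=P_m^\pi(\mathbf s_m)$. In particular, $c(1)=z(s)=w_\pi(1)$.

Let $m\ge1$ and $x=sq^m$. Evaluate the formula with $n=m+1$ at $(\mathbf s_m,u)$. Since $u_1=s$ and $\omega(qv,v)=0$, a nonzero term has none of $1,\dots,m$ in $T$. Telescoping gives

$$P_{m+1}^\pi(\mathbf s_m,u)=c(m+1)+c(m)(u-x)\bar y(u).$$

Now set $u=1/x$. By (13), the right side is $c(m+1)-(\alpha+\beta x)c(m)$. By (15), applied to the pair $(x/q,1/x)$, the left side is

$$\big[\delta q^m-\nu(1-q^m)(1-s^2q^{m-1})\big]c(m-1).$$

So $c$ satisfies (4), and $c=w_\pi$. ∎

### 5.3. Completion of the proof

Let $B^r$ be $B$ for even $r$ and $\bar B$ for odd $r$. Put $\Gamma^r_m=w_{\pi_r}(m)G_m^{s_r,0}$. Lemma 11 says that

$$\Big\langle\frac1{1-s_ru}\Big\rangle P^{\pi_r}=\langle\rho_{s_r}\rangle B^{r+1}*\Gamma^r.$$

By (16), the left side is $B^r$ when $\xi_r=\delta_r=0$. If this holds for $0<r<N$, iteration gives

$$\Big\langle\frac1{1-s_0u}\Big\rangle P^{\pi_0}=\langle R_N\rangle B^N*L^N,\qquad L^N=\langle R_{N-1}\rangle\Gamma^{N-1}*\dots*\Gamma^0.\tag{17}$$

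By Lemma 4, $L^N_n$ is the weighted sum of the $F_\lambda$ over $\lambda_1<N$. The order estimate in the proof of Proposition 7 now proves (a).

For (b), put $I=\langle1/u\rangle(B^{N+1})^\vee$. We claim that $(I*B^N)_k=0$ for $k\ge1$. This function is regular at $u_1=0$ and vanishes at $u_1=\infty$, since the same is true of $I_j$ and $B^N_j$ for $j\ge1$. By (13), $I_1=-B_1^N$. So Lemma 8 removes the poles at $u_1=\pm1$ and along $u_1u_j=1$, and the claim follows.

Applying $\vee$ to Lemma 11 for $\pi_N$ gives

$$\Big\langle\frac1{1-s_Nu}\Big\rangle(P^{\pi_N})^\vee=\Gamma^N*I.$$

By this and (17), the right side of (b) is the $n$-th member of

$$\langle R_N\rangle(\Gamma^N*I*B^N)*L^N=\langle R_N\rangle\Gamma^N*L^N.$$

By Lemma 4, this is the left side of (b). ∎

### 5.4. The known cases

In the first and fourth rows of the table in §1.4, the bracket in (5) is $z(u)z(v)$. Schur's Pfaffian identity then gives

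$$P_n^{\pi_0}=\prod_iz(u_i)\prod_{i<j}\frac{1-qu_iu_j}{1-u_iu_j}.$$

In the first row, $z=(1-s_0u)/(1-u)$ and $w_{\pi_r}(m)=(-s_r)_m$, which gives (1). In the fourth row, $z=(1-au)(1-bu)/(1-u^2)$ and $w_{\pi_0}\equiv1$. For $r\ge1$, (4) is then the Al-Salam–Chihara recurrence.

In the third row, $z=0$ and the weights vanish at odd $m$. The even weights are

$$w_{\pi_0}(2k)=\prod_{j=1}^k(1-\gamma q^{2j-1})(1-s_0^2q^{2j-2}/\gamma),$$

and for $r\ge1$ they are the same with $(\gamma,s_0)$ replaced by $(1,s_r)$.

For the second row, write $s=s_0$. The square bracket in (4) becomes $t(1-\gamma^2q^m)(1-s^2q^{m-1}/\gamma^2)$. The identity

$$(1+\gamma t^{m+1})(1+st^m/\gamma)=(1+t)(1+sq^m)-t(1-\gamma t^m)(1-st^{m-1}/\gamma)$$

then gives $w_{\pi_0}(m)=(-\gamma t;t)_m(-s/\gamma;t)_m$, in base $t$. Likewise $w_{\pi_r}(m)=(-t;t)_m(-s_r;t)_m$ for $r\ge1$. These are the weights of [FG, Theorem 1.2].

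In this row, the bracket in (5), multiplied by $(1-u)(1-v)(1-quv)$, equals

$$\begin{aligned}&(1+t)(1-su)(1-sv)\big[(1+q)(1-tuv)+(t-q)(u+v)\big]\\&\quad+\xi_0(1-uv)\big[(1+t)(1-s)(1-quv)+t(1+\gamma)(t+s/\gamma)(1-u)(1-v)\big].\end{aligned}$$

Extracting $(1+t)(1-su_i)/(1-u_i)$ from each row and column $i\ge1$ leaves the matrix of that theorem.

Finally, set all $s_j=0$ in Theorem 3(b). Using the first row at both ends gives Macdonald's bounded Hall–Littlewood identity [M]. Using the fourth row at both ends, with $N$ even, gives the bounded Rogers–Szegő identity of [RW], with its right side written as a sum over sign changes.
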